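\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\volHM}{\operatorname{vol}_{\mathrm{HM}}}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
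\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generators of algebras of modular forms on unitary groups]{The Number of Generators of Algebras of Modular Forms on Unitary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma<\U(1,n)$ be an arithmetic subgroup over the imaginary quadratic field of discriminant $-D$. For odd $D$, Maeda and Ohara proved that the algebra of modular forms $M_*(\Gamma)$ is not free if $n>99$ (or $n>154$ when $D=3$), and that only finitely many lattices give free algebras. Freeness means that $n+1$ generators suffice. We estimate how many generators are actually needed. For every $D$, every $\Gamma$ and $n\ge10$, the number is at least $(n\sqrt D/36)^{(n-10)/2}$. For each $c$, only finitely many groups, over all fields and all $n\ge2$, need at most $c^n$ generators. For groups of bounded level we determine the growth: the number of generators is $(n\sqrt D)^{(1/2+o(1))n^2}$, which is also the size of the Hirzebruch--Mumford volume. A lower bound of the same logarithmic order holds for all maximal groups.
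\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Baily--Borel compactification of an arithmetic variety is the projective spectrum of its graded algebra of modular forms \cite{BB66}. Each set of generators embeds it in a weighted projective space, so the least number of generators is a basic measure of its complexity. In dimension $n$ this number is at least $n+1$, with equality precisely when the algebra is free.

Free algebras are rare. For $\mathrm{O}^+(2,n)$, Vinberg and Schwarzman excluded them for $n>10$ \cite{VS17}. For $\U(1,n)$, Wang and Williams constructed many examples with $n\le5$ and conjectured that there are none beyond this range \cite{WW21}. Stuken treated particular lattices \cite{Stu22}. Maeda and Ohara \cite{MO25} then proved two general theorems for fields of odd discriminant $-D$ and $n>2$. First, the algebra is not free if $n>99$ and $D>3$, if $n>154$ and $D=3$, or if $D$ is large. Second, up to scaling, only finitely many Hermitian lattices admit a free algebra. Their argument starts from the Jacobian of $n+1$ free generators, and gives no information once one more generator is allowed.

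In this paper we replace the bound $n+1$ in both theorems by bounds growing at least exponentially in $n$, and we remove the hypothesis on $D$. We then find the true rate of growth for groups of bounded level.

We fix the setting. Let $E$ be any imaginary quadratic field, with discriminant $-D$, class number $h_E$ and $w_E=|\cO_E^\times|$. Let $L$ be an integral Hermitian $\cO_E$-lattice of signature $(1,n)$ with $n\ge2$. As in \cite{MO25}, an \emph{arithmetic subgroup} is a subgroup $\Gamma$ of finite index in some $\U(L)$. It need not be a congruence subgroup. A modular form of weight $k$ is a $\Gamma$-invariant holomorphic function, homogeneous of degree $-k$, on the cone
\[
\{v\in L\otimes_{\cO_E}\bC\mid\langle v,v\rangle>0\}
\]
over the ball $\bB^n$. We write $M_*(\Gamma)=\bigoplus_{k\ge0}M_k(\Gamma)$ and $X_\Gamma=\Gamma\backslash\bB^n$. Our object of study is
\[
\gen(\Gamma)=\text{the least number of generators of the $\bC$-algebra }M_*(\Gamma).
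\]

\section{Main results}

\subsection{Finiteness of algebras with few generators}
Let $k_0$ be the least multiple of $w_E$ with $k_0\ge n+2$, so that $k_0\le n+7$. For $r\ge1$ put
\[
\mu_r=D^{(r+1)(r-2)/4}\prod_{i=1}^{r-1}\frac{i!}{(2\pi)^{i+1}}.
\]

\begin{thm}\label{thm:A}
For every $E$, every $n\ge2$ and every arithmetic subgroup $\Gamma<\U(1,n)$,
\[
\binom{\gen(\Gamma)+k_0-1}{k_0}\ge h_E\max\{1,\mu_{n-1}\}.
\]
Consequently
\[
\gen(\Gamma)\ge\Bigl(\frac{n\sqrt D}{36}\Bigr)^{(n-10)/2}\qquad(n\ge10),
\]
and $M_*(\Gamma)$ is not free if $n\ge21$ or if $D$ exceeds an absolute constant.
\end{thm}

For instance, more than $10^{30}$ generators are needed throughout the range $n>99$. The finiteness theorem extends as follows, and it now applies to the groups as well as to the lattices.

\begin{thm}\label{thm:B}
Fix $c>1$, and let $E$ and $n\ge2$ vary. There are only finitely many conjugacy classes of arithmetic subgroups $\Gamma<\U(1,n)$ with $\gen(\Gamma)\le c^n$. Up to scaling and isometry, only finitely many lattices $L$ admit such a subgroup $\Gamma<\U(L)$.
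\end{thm}

\subsection{The rate of growth}
We say that a lattice $\Lambda$ has \emph{level $N$} if
\[
N\fa\Lambda^\vee\subset\Lambda\subset\fa\Lambda^\vee
\]
for some product $\fa$, possibly empty, of distinct ramified prime ideals. We say that $\Gamma<\U(L)$ has level $N$ if $L$ has level $N$ and $\Gamma$ contains the kernel $\U(L)[N]$ of the action on $L/NL$. Every congruence subgroup has a level. If $L$ is unimodular, then $\U(L)$ has level $1$.

\begin{thm}\label{thm:C}
If $\Gamma$ has level $N$, then both $\log\gen(\Gamma)$ and $\log\volHM(\Gamma)$ are equal to
\[
\frac{n^2}{2}\log(n\sqrt D)+O(n^2\log 2N+n\log D),
\]
with an absolute implied constant. In particular, if $n\to\infty$ and $N=n^{o(1)}$, then
\[
\gen(\Gamma)=\volHM(\Gamma)^{1+o(1)}=(n\sqrt D)^{(1/2+o(1))n^2},
\]
uniformly in $E$, $L$ and $\Gamma$.
\end{thm}

Call $\Gamma$ \emph{maximal} if it is not properly contained in $\U(L')$ for any lattice $L'$ in $L\otimes\bQ$. For these groups no assumption on the level is needed.

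\begin{thm}\label{thm:D}
Every maximal arithmetic subgroup satisfies
\[
\log\gen(\Gamma)\ge\frac{n^2}{32}\log(n\sqrt D)-O(n^2+n\log D).
\]
\end{thm}

By Theorem \ref{thm:C}, this is optimal up to the value of the constant $1/32$.

The proofs study the values of modular forms at the cusps. In weight $k_0$ these values can be prescribed freely, and the mass formula shows that there are very many cusps. Counting monomials then gives Theorem \ref{thm:A}. In weight $k\le n-4$, on the other hand, the values are controlled by theta functions of definite lattices of rank $k$. At bounded level they span a space of dimension at most about $(n\sqrt D)^{k^2/2}$. Since $k^2$ is strictly convex, products of forms of small weight cannot account for the values in weight $k_0$.

\begin{rmk}
The following earlier ideas enter the argument.
\begin{enumerate}
\item The use of Prasad's formula \cite{Pra89} for this problem is due to \cite{MO25}, where it is applied to branch divisors. The relation between cusps and class numbers is classical; see \cite{Zin79}. Vanishing theorems were used to count cusps in \cite{Hwa04}.
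\item Theorem \ref{thm:C} is suggested by Freitag's theorem that stable Siegel modular forms form a polynomial ring on the theta series of indecomposable lattices \cite{Fre77}. The ball has no corresponding theory of singular Fourier expansions, and we use a theorem of Jiang and Wu \cite{JW16} in its place.
\item Lemmas \ref{lem:good} and \ref{lem:bad} are variants of the results of Howe and Waldspurger on lattice models \cite{How79}, \cite[Chapter 5]{MVW87}. We prove them because we need ramified and dyadic primes, with uniform constants. The averaging in the first follows \cite{Run96,NRS01}.
\end{enumerate}
A different strengthening of non-freeness, namely general type for large even $n$ and odd $D>3$, is proved in \cite{HMY25}.
\end{rmk}

\begin{rmk}
We do not know whether $\log\gen(\Gamma)\gg n^2\log n$ for all arithmetic subgroups. Without any hypothesis on $\Gamma$ we obtain only the order $n\log n$ of Theorem \ref{thm:A}. Our estimates also do not decide the conjecture of Wang and Williams for $5<n<21$.
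\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec:large} treats weights $k\ge n+2$ and compares $\gen(\Gamma)$ with the volume. In Section \ref{sec:cusps} we count cusps and prove Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:small} treats small weights and proves Theorems \ref{thm:C} and \ref{thm:D}.

\section*{Notation and conventions}
The letter $C$ denotes a positive absolute constant, which may change from line to line. All implied constants are absolute. We write $\bA$ and $\bA_f$ for the adeles and finite adeles of $\bQ$, and $\eta$ for the quadratic character attached to $E$. For a prime $p$, put $E_p=E\otimes\bQ_p$ and $\cO_p=\cO_E\otimes\bZ_p$. Let $\varpi=p$ if $p$ is unramified, and let $\varpi$ be a uniformiser of $E_p$ otherwise. The different $\sqrt{-D}\,\cO_p$ divides $2p$.

Hermitian forms are non-degenerate and linear in the first variable. The dual of a lattice is $\Lambda^\vee=\{x\mid\langle x,\Lambda\rangle\subset\cO_E\}$, and similarly over $\cO_p$. We call $\Lambda$ \emph{integral} if $\Lambda\subset\Lambda^\vee$, and \emph{$\alpha$-modular} if $\Lambda=\alpha\Lambda^\vee$. Counting monomials in homogeneous generators gives
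\begin{equation}\label{eq:monomials}
\dim M_k(\Gamma)\le\binom{\gen(\Gamma)+k-1}{k}\le\gen(\Gamma)^k.
\end{equation}

\section{Modular forms of large weight}\label{sec:large}

\subsection{Values at the cusps}
Choose a neat normal subgroup $\Gamma'$ of finite index in $\Gamma$. The toroidal compactification $Y$ of $X_{\Gamma'}$ is smooth and projective. Its boundary $B$ is a disjoint union of abelian varieties, one over each cusp. The automorphic line bundle $\cL$ on $Y$ is pulled back from an ample line bundle on the Baily--Borel compactification $\overline{X_{\Gamma'}}$, and
\[
H^0(Y,k\cL)=M_k(\Gamma'),\qquad K_Y+B=(n+1)\cL;
\]
see \cite{BB66,Mum77}. Let $\pi\colon Y\to\overline{X_\Gamma}$ be the natural map, and let $\cM_k$ be the sheaf of $\Gamma/\Gamma'$-invariants in $\pi_*(k\cL)$. Its space of global sections is $M_k(\Gamma)$.

\begin{prop}\label{prop:vanishing}
Let $k\ge n+2$. Then $H^i(\overline{X_\Gamma},\cM_k)=0$ for $i>0$. If $w_E\mid k$, the values of a form in $M_k(\Gamma)$ at the cusps of $X_\Gamma$ can be prescribed arbitrarily.
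\end{prop}

\begin{proof}
We have $k\cL-B=K_Y+(k-n-1)\cL$, where $\cL$ is nef and big. By the Kawamata--Viehweg theorem and its relative form, $k\cL-B$ has no higher cohomology and no higher direct images under $\pi$. Hence the invariant part of $\pi_*(k\cL-B)$ has no higher cohomology. It is a subsheaf of $\cM_k$ whose quotient has finite support. This proves the first claim.

The vanishing also shows that $H^0(Y,k\cL)\to H^0(B,k\cL)$ is surjective, and this persists on taking invariants. The stabiliser of a cusp acts on the corresponding isotropic line through $\cO_E^\times$. So it acts trivially on the fibre of $k\cL$ when $w_E\mid k$.
\end{proof}

\subsection{Comparison with the volume}
Put $d=\operatorname{lcm}(1,2,\dots,4n+4)$, so that $\log d=O(n)$. An element of $\Gamma$ fixing a point of $\bB^n$ or a cusp acts on the corresponding line by a root of unity of degree at most $2n+2$ over $\bQ$. Its order divides $d$. Therefore $\cM_d$ is an ample line bundle and $\cM_{k+d}=\cM_k\otimes\cM_d$. By proportionality \cite{Mum77}, the Hirzebruch--Mumford volume in the normalisation of \cite{MO25} is
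\[
\volHM(\Gamma)=d^{-n}\,(\cM_d^{\,n}).
\]

\begin{prop}\label{prop:volume}
Every arithmetic subgroup satisfies
\[
\volHM(\Gamma)\le\gen(\Gamma)^{(n+1)d},\qquad\gen(\Gamma)\le C^{n^2}\volHM(\Gamma).
\]
\end{prop}

\begin{proof}
Write $v=\volHM(\Gamma)$. By Proposition \ref{prop:vanishing}, $\dim M_{jd}(\Gamma)$ agrees for all $j\ge1$ with the Hilbert polynomial of $\cM_d$. The $n$-th difference of this polynomial is $d^nv$. Evaluating it from $j=1,\dots,n+1$ and using \eqref{eq:monomials} gives $d^nv\le2^n\gen(\Gamma)^{(n+1)d}$. This proves the first inequality.

For the second we use \cite[Theorem 1.1]{Fuj10}. On a projective log canonical pair $(X,\Delta)$ of dimension $n$, a line bundle numerically equivalent to $K_X+\Delta+A$ is globally generated if $A$ is an ample $\bQ$-divisor with $(A^{\dim Z}\cdot Z)>\binom{n+1}{2}^{\dim Z}$ for all positive-dimensional subvarieties $Z$.

The formula for $K_Y+B$ shows that $\overline{X_{\Gamma'}}$ is log canonical. Hence so is its finite quotient $(\overline{X_\Gamma},\Delta)$, where $\Delta$ is the branch divisor with standard coefficients, and $K+\Delta\equiv\frac{n+1}{d}\cM_d$. Since $n^2-\frac{n+1}{d}>\binom{n+1}{2}$, the bundle $\cM_{d'}$ is globally generated for $d'=n^2d$.

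For $k\ge nd'+n+2$, Proposition \ref{prop:vanishing} shows that $\cM_k$ is $0$-regular with respect to $\cM_{d'}$. Thus $M_k(\Gamma)M_{d'}(\Gamma)=M_{k+d'}(\Gamma)$ by \cite[Theorem 1.8.5]{Laz04}, and the algebra is generated in weights below $(n+2)d'$.

Finally, let $k\ge1$. Multiplication by $f^{d'-1}$, for a non-zero $f\in M_k(\Gamma)$, embeds $M_k(\Gamma)$ in $M_{kd'}(\Gamma)$. The degree of a non-degenerate projective variety exceeds its codimension. Applied to the image of the morphism given by $\cM_{kd'}$, this yields
\[
\dim M_k(\Gamma)\le(kd')^nv+n\le(n+1)(kd')^nv.
\]
Summing over $k<(n+2)d'$ proves the claim, since $\log d'=O(n)$.
\end{proof}

\section{Cusps and the number of generators}\label{sec:cusps}

\subsection{Masses of Hermitian lattices}
A lattice in a Hermitian space $W$ over $E_p$ is \emph{maximal} if it is maximal among those on which $\langle x,x\rangle\in\bZ_p$. Every lattice with this property lies in a maximal one, and the maximal lattices form one $\U(W)$-orbit \cite{Shi64}.

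\begin{lemma}\label{lem:lattices}
Let $M\subset W$ be maximal.
\begin{enumerate}
\item Every integral lattice $\Lambda\subset W$ lies in a $\U(\Lambda)$-stable integral lattice $\Lambda'$ with $\varpi\Lambda'^\vee\subset\Lambda'$.
\item If $\Lambda\subset M$ and $a\Lambda^\vee\subset\Lambda$, then $2paM\subset\Lambda$.
\item We have $2pM\subset M^\vee\subset p^{-1}M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i$ be minimal with $\varpi^i\Lambda^\vee\subset\Lambda$. If $i\ge2$, then $\Lambda+\varpi^{i-1}\Lambda^\vee$ is integral, $\U(\Lambda)$-stable and larger than $\Lambda$. Repeating this gives (1). Since $\Tr\langle M,M\rangle\subset\bZ_p$, we have $2pM\subset M^\vee$, and (2) follows. By conjugacy, $M$ contains a lattice $\Lambda'$ as in (1). Then $M^\vee\subset\Lambda'^\vee\subset p^{-1}M$.
\end{proof}

Let $\Lambda$ be a Hermitian $\cO_E$-lattice of rank $r$, and let $H=\SU(\Lambda\otimes\bQ)$. If $\Lambda$ is definite, put $\mu(\Lambda)=\sum_i|\SU(\Lambda_i)|^{-1}$, where the $\Lambda_i$ represent the $H(\bQ)$-orbits in $H(\bA_f)\Lambda$. If $\Lambda$ has signature $(1,r-1)$, let $\mu(\Lambda)$ be the covolume of $\SU(\Lambda)$ for Prasad's measure. By \cite[Subsection 4.2]{MO25} it equals $\volHM(\SU(\Lambda))/|\SU(\Lambda)\cap\cO_E^\times|$; this identity is proportionality and does not involve the parity of $D$.

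\begin{lemma}\label{lem:mass}
\begin{enumerate}
\item If $r\ge2$, then $\mu(\Lambda)\ge\mu_r$.
\item If $r\ge2$ and $\Lambda$ has level $N$, then $\mu(\Lambda)\le\mu_rD^{Cr}(2N)^{Cr^2}$.
\item If $r\ge1$ and $\Lambda$ is definite of level $N$, then its genus contains at most
\[
(r\sqrt D)^{r^2/2}D^{Cr}(2N)^{Cr^2}
\]
isometry classes.
\end{enumerate}
\end{lemma}

We shall often use the following consequence of Stirling's formula:
\begin{equation}\label{eq:stirling}
\log\mu_r=\tfrac12r^2\log(r\sqrt D)+O(r^2+r\log D).
\end{equation}

\begin{proof}
The quantity $\mu$ is defined for any compact open subgroup of $H(\bA_f)$ in place of $\prod_p\SU(\Lambda_p)$, and is inversely proportional to its volume. For a coherent product of parahoric subgroups $P_p$, Prasad's formula \cite[\S\S3.7, 4.3]{Pra89} gives the value
\[
D^{\mathfrak s/2}\prod_{i=1}^{r-1}\frac{i!}{(2\pi)^{i+1}}\prod_pe_p,
\qquad
e_p=\frac{p^{(\dim\mathbf G_p+\dim\mathbf G_p^*)/2}}{|\mathbf G_p(\mathbb F_p)|}.
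\]
Here $\mathfrak s=(r+1)(r-2)/2$ for even $r$, and $\mathfrak s=(r-1)(r+2)/2$ for odd $r$. The group $\mathbf G_p$ is the reductive quotient of $P_p$, and $\mathbf G_p^*$ is that of a suitable special parahoric subgroup of the quasi-split inner form. We have $e_p>1$ by \cite[Proposition 2.10]{Pra89}, and clearly $e_p\le p^{r^2}$. Since $H$ is simply connected, $\SU(\Lambda_p)$ lies in a parahoric subgroup. This proves (1).

For $p\nmid2N$, the lattice $\Lambda_p$ is modular. So $\SU(\Lambda_p)$ is parahoric, with reductive quotient $\mathrm{SL}_r$, $\SU_r$, $\mathrm{SO}_r$ or $\mathrm{Sp}_r$; see \cite[Subsection 3.2]{MO25}. The unramified primes among these contribute at most $\prod_{i\ge2}\zeta(i)<3$. A ramified one contributes at most $2^rp^{r/2}\le p^{2r}$.

For $p\mid2N$, take any parahoric subgroup $P_p$. By Lemma \ref{lem:lattices}(1), it stabilises an integral lattice $\Lambda'$ with $p\Lambda'^\vee\subset\Lambda'$. After conjugation, $\Lambda'$ and $\Lambda_p$ lie in the same maximal lattice $M$. Both contain $aM$ for $a=2p^2N$. The elements of $P_p$ acting trivially on $\Lambda'/a^2\Lambda'$ therefore stabilise $\Lambda_p$. Their index is at most $|\bZ_p/a\bZ_p|^{4r^2}$. This proves (2).

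For (3), the determinant maps the set of classes in the genus to
\[
E^1\backslash\bA_{E,f}^1\big/\prod_p\det\U(\Lambda_p),
\]
where the superscript denotes norm one. Let $\alpha$ generate $\fa\cO_p$. Since $2N\alpha\bar\alpha\in\Tr\langle\Lambda_p,\Lambda_p\rangle$, some $x\in\Lambda_p$ has $\langle x,x\rangle$ dividing $2N\alpha\bar\alpha$. The maps
\[
y\mapsto y+(u-1)\frac{\langle y,x\rangle}{\langle x,x\rangle}x
\]
show that $\det\U(\Lambda_p)$ contains every unit $u\equiv1\bmod2N\alpha$ of norm one. By Hilbert's Theorem 90, the double quotient thus has at most $4N^2Dh_E\le4N^2D^2$ elements. Each fibre is represented by lattices in a single orbit $H(\bA_f)\Lambda'$. A finite automorphism group acts faithfully modulo $3$, so this orbit contains at most $9^{r^2}\mu(\Lambda')$ classes. Now apply (2) and \eqref{eq:stirling}. For $r=1$ the fibres are points.
\end{proof}

\subsection{Counting cusps}\label{subsec:count}
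Put $V=L\otimes\bQ$ and $G=\U(V)$. For an isotropic line $J\subset V$, put
\[
\Lambda_J=(L\cap J^\perp)/(L\cap J).
\]
This is a definite lattice of rank $m=n-1$. The \emph{type} of $J$ is the pair formed by the ideal class of $L\cap J$ and the isometry class of $\Lambda_J$. It depends only on the $\U(L)$-orbit of $J$.

Since $n\ge2$, we can fix an isotropic line $I$. Let $P<G$ be its stabiliser, and put $V_0=I^\perp/I$, $G_0=\U(V_0)$ and $\Lambda=\Lambda_I$. The action on $I$ and on $V_0$ gives the Levi quotient
\[
P\to T=\operatorname{Res}_{E/\bQ}\GL_1\times G_0,\qquad q\mapsto(t,g),
\]
and $\det q=t\bar t^{-1}\det g$. For $N\ge1$, let $K_N<G(\bA_f)$ be the principal congruence subgroup of level $N$ attached to $L$, and put
\[
\cC_N=\{\gamma^{-1}I\mid\gamma\in G(\bQ)\cap P(\bA_f)K_N\}.
\]

\begin{prop}\label{prop:cusps}
The lines in $\cC_N$ have at least $h_E\max\{1,\mu_{n-1}\}$ different types.
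\end{prop}

\begin{proof}
Let $q\in P(\bA_f)$ have determinant $1$ and image $(t,g)$. By strong approximation for $\SU(V)$, there is $\gamma\in G(\bQ)\cap qK_N$. Then $\gamma L=qL$, so the type of $\gamma^{-1}I$ is given by $t(L\cap I)$ and $g\Lambda$.

Choose $t$ in any of the $h_E$ ideal classes, and choose $g_0\in G_0(\bA_f)$ with $\det g_0=\bar t/t$. Every lattice in $\SU(V_0)(\bA_f)g_0\Lambda$ then occurs with this $t$. If $n=2$ we are done, as $\mu_1<1$.

Otherwise, note that an isometry between two of these lattices has determinant in $\cO_E^\times$. Those isometric to a given $\Lambda'$ therefore form at most $w_E/|\det\U(\Lambda')|$ orbits under $\SU(V_0)(\bQ)$. They contribute at most $w_E/|\U(\Lambda')|\le1$ to $\mu(g_0\Lambda)$. By Lemma \ref{lem:mass}(1), there are at least $\mu_{n-1}$ isometry classes.
\end{proof}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

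\begin{proof}[Proof of Theorem \ref{thm:A}]
Propositions \ref{prop:vanishing} and \ref{prop:cusps} give $\dim M_{k_0}(\Gamma)\ge h_E\max\{1,\mu_{n-1}\}$. With \eqref{eq:monomials}, this is the first inequality. Next we claim that
\[
\prod_{i=1}^{n-2}\frac{i!}{(2\pi)^{i+1}}\ge\Bigl(\frac n{36}\Bigr)^{n(n-3)/2}\qquad(n\ge10).
\]
For $n=10$, the logarithm of the left side exceeds $-44.8$ and that of the right side is below $-44.8$. On passing from $n$ to $n+1$, the left side is multiplied by $(n-1)!/(2\pi)^n\ge(n/e)^{n-1}/(2\pi)^n$. The right side is multiplied by at most $(n\sqrt e/36)^{n-1}$. Since $(36/(2\pi e^{3/2}))^9>2\pi$, the claim follows by induction. Hence
\[
\gen(\Gamma)^{n+7}\ge(n\sqrt D/36)^{n(n-3)/2}.
\]
As $n(n-3)\ge(n-10)(n+7)$, the second inequality follows when $n\sqrt D\ge36$. Otherwise it is trivial.

If $M_*(\Gamma)$ is free, the first inequality gives $h_E\max\{1,\mu_{n-1}\}\le2^{2n+7}$. But $\log\mu_{20}>36>49\log2$, and $\mu_n/\mu_{n-1}>4$ for $n\ge21$. So $n\le20$ and $h_E$ is bounded. Then $D$ is bounded by Heilbronn's theorem.
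\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Theorem \ref{thm:A} bounds $n$, and then $h_E$, so we may fix $n$ and $E$. By Proposition \ref{prop:volume}, the image of $\Gamma$ in $\mathrm{PU}(1,n)$ has bounded covolume. Since $n\ge2$, Wang's theorem \cite[Theorem 8.1]{Wan72} leaves finitely many conjugacy classes for this image. Its preimage in $\{g\in\U(1,n)\mid(\det g)^{12}=1\}$ is finitely generated and contains $\Gamma$ with index at most $12(n+1)$. So there are finitely many classes of $\Gamma$.

By Borel's density theorem, $V$ is an absolutely irreducible $E[\Gamma]$-module. It is determined by its character, and its invariant Hermitian form is unique up to scaling. By the Jordan--Zassenhaus theorem, it contains finitely many $\Gamma$-stable lattices up to multiplication by $E^\times$.
\end{proof}

\section{Modular forms of small weight}\label{sec:small}

We keep the notation of Subsection \ref{subsec:count}. Until Subsection \ref{subsec:final}, we fix a weight $k$ with $1\le k\le n-4=m-3$.

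\subsection{Values at the cusps and theta functions}
Let $\psi$ be the standard character of $\bA/\bQ$, whose component at $p$ has kernel $\bZ_p$. For a Hermitian space $W$ over $E$, we give $\bW=\Hom_E(V_0,W)$ the symplectic form
\[
[x,y]=\Tr_{E/\bQ}\bigl(\operatorname{tr}(y^*x)/\sqrt{-D}\bigr).
\]
The group $G_0\times\U(W)$ acts by $(g,h)x=h\circ x\circ g^{-1}$. The symplectic dual of a lattice $\Hom(\Lambda,M)$ is $\Hom(\Lambda^\vee,M^\vee)$.

A unitary Hecke character $\chi$ of $E$ with $\chi|_{\bA^\times}=\eta^{\dim W}$ splits the metaplectic cover over $G_0(\bA)$ \cite{Kud94}. Choose also such a splitting over $\U(W)(\bA)$, and let $\omega$ be the resulting Weil representation. Its space carries the Heisenberg operators $\rho(x)$, with
\[
\rho(x)\rho(y)=\psi([x,y]/2)\rho(x+y),\qquad\omega(g,h)\rho(x)\omega(g,h)^{-1}=\rho((g,h)x).
\]
Each $\phi\in\omega$ gives a theta function $\theta_\phi$ on $G_0(\bQ)\backslash G_0(\bA)$. The map $\phi\mapsto\theta_\phi$ is $G_0(\bA)$-equivariant and $\U(W)(\bQ)$-invariant.

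The modulus character of $P$ is $|t|^n$, where $|\cdot|$ is the idele norm of $E$. Since $G_0$ is anisotropic, all its automorphic representations are cuspidal.

\begin{thm}[{Jiang--Wu \cite[Section 3]{JW16}}]\label{thm:JW}
Let $\sigma$ be an irreducible automorphic representation of $G_0$, and let $\chi|_{\bA^\times}\in\{1,\eta\}$. Suppose that an Eisenstein series on $G$ attached to the normalised induction of $\chi|\cdot|^s\boxtimes\sigma$ has a pole at a real point $s_0>0$. Then there is a space $W$ with
\[
\dim W\le m+1-2s_0,\qquad\chi|_{\bA^\times}=\eta^{\dim W},
\]
such that $\sigma$ is not orthogonal to all the functions $\theta_\phi$.
\end{thm}

In \cite{JW16} this is stated for the largest pole, as a bound for the lowest occurrence of $\sigma\otimes\chi^{-1}$. The twist disappears when the theta kernel is conjugated, as it is here; see also \cite{Wu22}. Conventions that replace $\chi$ by $\chi^{-1}$ or rescale $W$ make no difference below.

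Fix a positive vector $v_0\in V\otimes\bR$ and a generator $e$ of $I$. Let $\mathcal A_k$ be the space of automorphic forms $F$ on $G$ such that, for each $g_f\in G(\bA_f)$, we have $F(g_\infty g_f)=f(g_\infty v_0)$ with $f$ holomorphic and homogeneous of degree $-k$. Any such function $f$ that is invariant under the unipotent radical of $P(\bR)$ is a multiple of $\langle v,e\rangle^{-k}$. So the constant term of $F$ is
\begin{equation}\label{eq:constant}
F_P(g_\infty g_f)=c(g_f)\langle g_\infty v_0,e\rangle^{-k},
\end{equation}
where $c(g_f)$ is the value of $f$ at the cusp $I$. Put
\[
b(F)(t,g)=|t|^{-k/2}F_P(t,g).
\]
This is a function on the compact space $\bR_{>0}T(\bQ)\backslash T(\bA)$. The space $b(\mathcal A_k)$ is stable under $T(\bA)$, so it decomposes as $\bigoplus_\chi\chi\boxtimes\cB_\chi$. By \eqref{eq:constant}, each $\chi$ that occurs has $\chi_\infty(t)=(\bar t/\sqrt{t\bar t})^k$, and $\cB_\chi$ consists of $G_0(\bR)$-invariant automorphic forms on $G_0$.

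When $\chi|_{\bA^\times}=\eta^k$, let $\Theta_\chi$ be the span of the $\theta_\phi$, where $W$ is definite of dimension $k$ and $\phi$ is $G_0(\bR)$-invariant.

\begin{prop}\label{prop:theta}
If $\cB_\chi\ne0$, then $\chi|_{\bA^\times}=\eta^k$ and $\dim\cB_\chi^K\le\dim\Theta_\chi^K$ for every compact open subgroup $K<G_0(\bA_f)$. For each definite $W$ of dimension $k$, the space $\omega_\infty^{G_0(\bR)}$ has dimension at most one.
\end{prop}

\begin{proof}
It suffices to show that no irreducible $\sigma\subset\cB_\chi$ is orthogonal to $\Theta_\chi$. Choose $F$ with $0\ne b(F)\in\chi\boxtimes\sigma$, and put $s_0=(n-k)/2$. Extend $|t|$ to a height function $\mathbf h$ on $G(\bA)$ by an Iwasawa decomposition whose compact factor fixes $[v_0]$. Then $F_P=\mathbf h^{n/2-s_0}\Psi$, with $\Psi$ left invariant under $\bR_{>0}$. Let $\Phi\ne0$ be the orthogonal projection of $\Psi$ to the space induced from $\chi\boxtimes\sigma$.

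Suppose that the Eisenstein series of $\Phi$ is regular at $s_0$. Its value there has the same archimedean weight and the same real Casimir eigenvalue as $F$. Its constant term has the form $\mathbf h^{n/2+s_0}\Phi+\mathbf h^{n/2-s_0}\Phi'$. Apply Green's formula to these two forms on a truncated fundamental domain, and let the height tend to infinity. The non-constant terms decay rapidly. The term $\Phi'$ contributes nothing, because its exponent equals that of $F_P$. We obtain the Maass--Selberg relation $2s_0(\Phi,\Psi)=0$. This is impossible, since $(\Phi,\Psi)=\|\Phi\|^2$.

So there is a pole at $s_0$. A pole on the positive axis forces the inducing datum to be Weyl invariant \cite[IV.3]{MW95}. Thus $\chi(t\bar t)=1$, that is, $\chi|_{\bA^\times}\in\{1,\eta\}$. Theorem \ref{thm:JW} gives a space $W$ of signature $(a,a')$ with $a+a'\le k$, and a vector $\phi$ such that $\theta_\phi$ is not orthogonal to $\sigma$. By averaging, we may assume that $\phi$ is invariant under $G_0(\bR)=\U(m)$.

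In the Fock model, $\U(m)$ acts on the polynomials in $a$ vectors and $a'$ covectors, twisted by a power of the determinant with exponent $(\pm(a-a')\pm k)/2$. Since $a,a'<m$, the first fundamental theorem of invariant theory shows that every $\SU(m)$-invariant polynomial is $\U(m)$-invariant. Hence the exponent is zero, and $|a-a'|=k$. So $W$ is definite of dimension $k$. For such a $W$, the only $\SU(m)$-invariant polynomials are the constants.
\end{proof}

\subsection{Local computation}
In this subsection all objects are localised at a prime $p$, which we omit from the notation. The space $W$ has dimension $k$.

Suppose first that $p$ is odd and that $\Lambda$ is $\alpha$-modular, where $\alpha=1$, or $\alpha=\varpi$ with $p$ ramified. For a lattice $M\subset W$ put $M^*=\alpha M^\vee$, and call $M$ \emph{small} if $M\subset M^*$. For small $M$, let $\omega^M$ be the space of vectors fixed by $\rho(\Hom(\Lambda,M))$. These spaces are finite-dimensional and $\U(\Lambda)$-stable, and their union is $\omega$. If $M=M^*$, then $\omega^M$ is a line. The lattices with $M=M^*$ form at most one $\U(W)$-orbit \cite[\S\S7--8]{Jac62}.

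\begin{lemma}\label{lem:good}
In this situation, if $\chi$ is unramified, then $\omega^{\U(\Lambda)}\subset\sum_{M=M^*}\omega^M$.
\end{lemma}

\begin{proof}
We use the fact that over a local ring, two generating $r$-tuples of a finite module differ by an element of $\GL_r$.

If $p$ splits, $\omega$ is the Schwartz space of $(\bQ_p^k)^m$, with the linear action of $\U(\Lambda)=\GL_m(\bZ_p)$. By the fact above and M\"obius inversion, the invariants are spanned by the characteristic functions of the sets $A^m$, for lattices $A\subset\bQ_p^k$. These functions span the lines $\omega^M$ with $M=M^*$.

Let $p$ be non-split, and let $q$ be the order of the residue field of $\cO$. Fix a small lattice $M\ne M^*$, and let $\omega^{\mathrm{old}}$ be the sum of the $\omega^{M'}$ over small $M'\supsetneq M$. By complete reducibility and induction on $[M^*:M]$, it suffices to show that $\omega^M/\omega^{\mathrm{old}}$ has no non-zero $\U(\Lambda)$-invariants.

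Write $\Lambda=(\Lambda_+\oplus\Lambda_-)\perp\Lambda_{\mathrm{an}}$, with $\Lambda_\pm$ totally isotropic of rank $r$ and $\Lambda_{\mathrm{an}}$ of rank at most $2$. Then $k<2r$. We use the mixed model \cite{MVW87,Kud94}. It consists of Schwartz functions $\phi$ on $W^r=\Hom(\Lambda_+,W)$, with values in the Weil representation $\omega_{\mathrm{an}}$ attached to $\Lambda_{\mathrm{an}}$. In this model $\omega^M$ is the space of functions
\[
\phi\colon(M^*/M)^r\to\omega_{\mathrm{an}}^M.
\]
Let $P_0<\U(\Lambda)$ be generated by $\GL_r(\cO)$ and the integral points of the unipotent radical of the stabiliser of $\Lambda_+$. It acts through the operators sending $\phi(y)$ to
\[
\phi(ya),\qquad
\psi\Bigl(\tfrac12\Tr\sum_{i,j}b_{ij}\langle y_i,y_j\rangle/\sqrt{-D}\Bigr)\phi(y),\qquad
\rho_{\mathrm{an}}(y\circ\lambda)\phi(y).
\]
Here $a\in\GL_r(\cO)$, the matrix $(b_{ij})$ is skew-Hermitian with entries in $\alpha^{-1}\cO$, and $\lambda\in\Hom(\Lambda_{\mathrm{an}},\Lambda_+)$. The first formula uses that $\chi$ is unramified.

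Put $M_y=M+\sum_i\cO y_i$. Then $\phi$ is $P_0$-invariant exactly when $\phi(y)$ depends only on $M_y$, vanishes unless $M_y$ is small, and lies in $\omega_{\mathrm{an}}^{M_y}$. By downward induction on the lattice $M_y$, such a function is a sum of functions
\[
\phi_{M',c}=\mathbf 1_{M'^r}\otimes c,\qquad M'\supset M\text{ small},\quad c\in\omega_{\mathrm{an}}^{M'}.
\]
Since $\phi_{M',c}\in\omega^{M'}$, every invariant class modulo $\omega^{\mathrm{old}}$ is represented by some $\phi_{M,c}$.

Let $w\in\U(\Lambda)$ be a Weyl element of the first hyperbolic plane. It acts by Fourier transform in $y_1$, up to a scalar $\zeta$ of modulus one. Thus
\[
\omega(w)\phi_{M,c}=\zeta\,[M^*:M]^{-1/2}\,\mathbf 1_{M^*\times M^{r-1}}\otimes c.
\]
Average $\mathbf 1_{M^*\times M^{r-1}}\otimes c$ over $P_0$. The result vanishes at $y$ unless $M_y$ is small and $M_y/M$ is cyclic. In that case its value is $\epsilon(M_y)\Pi_{M_y}c$. Here $\Pi_{M'}$ is the orthogonal projection onto $\omega_{\mathrm{an}}^{M'}$, and $\epsilon(M')$ is the proportion of generating $r$-tuples of $M'/M$ whose last $r-1$ entries vanish. We have $\epsilon(M)=1$, and $\epsilon(M')=(q-1)/(q^r-1)$ if $M'/M$ is simple.

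If $M'/M$ is cyclic and non-zero, the characteristic function of $\{y\mid M_y=M'\}$ is $\mathbf 1_{M'^r}-\mathbf 1_{M''^r}$ with $M''=M+\varpi M'$. So the term indexed by $M'$ is old unless $M'/M$ is simple. Modulo $\omega^{\mathrm{old}}$, applying $w$ and then averaging therefore sends $\phi_{M,c}$ to $\phi_{M,\mathcal Tc}$, where
\[
\mathcal T=\zeta\,[M^*:M]^{-1/2}\Bigl(1-\frac{q-1}{q^r-1}\sum_{M'}\Pi_{M'}\Bigr)
\]
and $M'$ runs over the small lattices with $M'/M$ simple.

Let $\delta$ be the least number of generators of $M^*/M$, so that $1\le\delta\le k<2r$. The sum has at most $(q^\delta-1)/(q-1)$ terms, and $[M^*:M]\ge q^\delta$. Hence
\[
\|\mathcal T\|\le q^{-\delta/2}\max\Bigl\{1,\frac{q^\delta-q^r}{q^r-1}\Bigr\}<1.
\]
If the class of $\phi_{M,c}$ is $\U(\Lambda)$-invariant, it equals the class of $\phi_{M,\mathcal T^ic}$ for every $i$. So it is zero.
\end{proof}

At the remaining primes a cruder statement is enough. Write $K(a)$ for the subgroup of $\U(\Lambda)$ acting trivially on $\Lambda/a\Lambda$.

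\begin{lemma}\label{lem:bad}
Let $p$ and $\chi$ be arbitrary. Let $\nu\in2p\bZ_p$ be a power of $p$ with $\nu\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$, and let $M\subset W$ be maximal. There is a $\U(M)$-stable subspace $S\subset\omega$ with $\dim S\le\nu^{44km}$ such that $\omega^{K(\nu^6)}$ lies in the span of the $\U(W)$-translates of $S$.
\end{lemma}

\begin{proof}
Put $\bH=\Hom(\Lambda,M)$ and $\bL=\nu^2\bH$. By Lemma \ref{lem:lattices}(3), we have $\bH\subset\bL^\vee\subset\nu^{-3}\bH$. In particular $[\bL,\bL]\subset2\bZ_p$, so $\rho$ is a representation of $\bL$. Its eigenspace decomposition is
\[
\omega=\bigoplus_{x\in\bW/\bL^\vee}\omega_x,\qquad\omega_x=\rho(x)\omega_0.
\]
The space $\omega_0$ of invariants has dimension $[\bL^\vee:\bL]^{1/2}$ and is irreducible under $\rho(\bL^\vee)$. Let $S$ be the sum of the $\omega_x$ with $x\in\nu^{-20}\bH$. It is stable under $\U(\Lambda)\times\U(M)$, and $\dim S\le[\nu^{-20}\bH:\bL]=\nu^{44km}$.

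Put $K=K(\nu^6)$, and let $\Pi$ be the projection onto $\omega^K$. For $g\in K$ we have $(g-1)\bL^\vee\subset2\bL$. So $\omega(g)$ commutes with $\rho(\bL^\vee)$ on $\omega_0$, and $K$ acts on $\omega_0$ by a character $\xi$.

Suppose that $x\in p^{-j}\bH$ with $p^j>\nu^{20}$, and that $\Pi\omega_x\ne0$. We claim that some $h\in\U(W)$ satisfies
\begin{equation}\label{eq:descent}
\omega(h)\omega_x\subset\sum_{y\in p^{1-j}\bH}\omega_y.
\end{equation}
Since $\Pi$ commutes with $\U(W)$ and $\Pi S\subset S$, the lemma then follows by induction on $j$.

Put $s=p^j\nu^6$. For $g\in K(s)$ we have $gx-x\in\bL$, so $g$ acts on $\omega_x$ by the scalar $\xi(g)\psi([gx,x]/2)$. As $\Pi\omega_x\ne0$, this scalar is $1$. Hence the function $g\mapsto\psi([gx,x]/2)$ on $K(s)$ is invariant under conjugation by $K$.

For $u\in\Lambda$ and $a\in\nu\bZ_p$, the map
\[
\tau_{a,u}(v)=v+\frac{a\sqrt{-D}}{1-a\sqrt{-D}\langle u,u\rangle/2}\,\langle v,u\rangle u
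\]
is unitary and lies in $K(a)$. Put $\beta(u,u')=\langle xu,xu'\rangle$. For $g=\tau_{s,u}^{-1}$ we find
\[
\tfrac12[gx,x]=\frac{s\,\beta(u,u)}{1+s^2D\langle u,u\rangle^2/4},
\]
and the denominator is a unit. Conjugation by $\kappa\in K$ replaces $u$ by $\kappa u$. Therefore $\beta(\kappa u,\kappa u)-\beta(u,u)\in s^{-1}\bZ_p$. Polarising, we get
\[
\beta(\kappa u,\kappa u')-\beta(u,u')\in p^{-j}\nu^{-7}\cO\qquad(u,u'\in\Lambda,\ \kappa\in K).
\]

As $k<m$, the kernel of $x$ contains a vector $u_0$ generating a free direct summand of $\Lambda$. Taking $u=u_0$ and $\kappa=\tau_{\nu^6,u_1}$ gives
\[
\langle u_0,u_1\rangle\,\beta(u_1,\Lambda)\subset p^{-j}\nu^{-14}\cO\qquad(u_1\in\Lambda).
\]
Choose $u_2\in\Lambda$ with $\langle u_0,u_2\rangle=\nu$. Apply the last inclusion to $u_1=u_2$ and to $u_1=u_2+\nu^2u$ for $u\in\Lambda$. This yields $\beta(\Lambda,\Lambda)\subset p^{-j}\nu^{-17}\cO$.

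Thus $Z=p^jx(\Lambda)\subset M$ satisfies $\langle Z,Z\rangle\subset p^2\cO$. All norms on $p^{-1}Z+pM$ then lie in $\bZ_p$. So this lattice is contained in a maximal lattice $h^{-1}M$, with $h\in\U(W)$. It follows that $hx\in p^{1-j}\bH$ and $h\bH\subset p^{-1}\bH$. Restricting to $\bL\cap h\bL$ shows that $\omega(h)\omega_x$ lies in the sum of the $\omega_y$ with
\[
y\in hx+\bL^\vee+h\bL^\vee\subset p^{1-j}\bH.
\]
This proves \eqref{eq:descent}.
\end{proof}

\subsection{Global computation}
Suppose that $L$ has level $N$. Let $R(L,N)$ be the quotient of $M_*(\U(L)[N])$ by the homogeneous ideal of forms vanishing at all cusps in $\cC_N$.

\begin{prop}\label{prop:small}
For $1\le k\le n-4$, we have
\[
\dim R(L,N)_k\le(k\sqrt D)^{k^2/2}D^{Ck}(2N)^{Ckn}.
\]
\end{prop}

\begin{proof}
Given $f\in M_k(\U(L)[N])$, define $F\in\mathcal A_k$ by $F(\gamma g_\infty\kappa)=f(g_\infty v_0)$ on $G(\bQ)G(\bR)K_N$, and by zero elsewhere. If $q\in P(\bA_f)\cap\gamma K_N$, then $c(q)$ in \eqref{eq:constant} is the value of $f$ at $\gamma^{-1}I$. So $b(F)=0$ implies that $f$ vanishes on $\cC_N$. It is enough to bound the dimension of $b(\mathcal A_k^{K_N})$.

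We first find the level of these functions. Fix $p$, a generator $\alpha$ of $\fa\cO_p$, and a generator $e_1$ of $L_p\cap I_p$. Choose $u\in L_p$ with $\langle e_1,u\rangle=N\alpha$. The vector
\[
e_2=u-\frac{\langle u,u\rangle}{2N\alpha}e_1
\]
is isotropic. Identify $V_{0,p}$ with $\{e_1,e_2\}^\perp$, and put $a=2N^2$. The three projections of $V_p=E_pe_1\oplus V_{0,p}\oplus E_pe_2$ send $L_p$ into $a^{-1}L_p$. In particular $a\Lambda_p\subset L_p$, and the middle projection sends $L_p$ into $a^{-1}\Lambda_p$. Hence every $(t,g)\in\cO_p^\times\times\U(\Lambda_p)$ congruent to $1$ modulo $Na^2$ has a lift $\operatorname{diag}(t,g,\bar t^{-1})$ in $P(\bQ_p)\cap K_N$.

Put $N_1=(4N^2)^6$, and let $K<G_0(\bA_f)$ be the principal congruence subgroup of level $N_1$ attached to $\Lambda$. By the above and Proposition \ref{prop:theta},
\[
\dim R(L,N)_k\le\sum_\chi\dim\Theta_\chi^K,
\]
where $\chi$ has the prescribed infinity type and conductor dividing $N_1$. There are at most $h_EN_1^2$ such characters.

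Fix $\chi$. The lattice $\Lambda^\vee$ is the image of $L^\vee\cap I^\perp$, so $\Lambda$ has level $N$, with the same ideal $\fa$. Lemma \ref{lem:good} thus applies at every $p\nmid2N$. If $W$ contributes to $\Theta_\chi^K$, then $W_p$ contains an $\alpha$-modular lattice at these primes. This determines $W_p$ for $p\nmid2DN$. By the Hasse principle, at most $4DN$ spaces $W$ contribute.

Fix such a $W$. Choose a lattice $M\subset W$ that is $\alpha$-modular at each $p\nmid2N$ and maximal at each $p\mid2N$. For $p\nmid2N$ put $S_p=\omega_p^{M_p}$. For $p\mid2N$ let $S_p$ be given by Lemma \ref{lem:bad}, with $\nu$ the $p$-part of $4N^2$. The space $S=\bigotimes_pS_p$ is stable under $\prod_p\U(M_p)$, and $\dim S\le(4N^2)^{44km}$. Its translates under $\U(W)(\bA_f)$ span a space containing $\omega_f^K$.

The group $\U(W)(\bR)$ preserves the line $\omega_\infty^{G_0(\bR)}$, and $\theta$ is $\U(W)(\bQ)$-invariant. So the space of theta functions coming from $\omega(h)S$ depends only on the isometry class of $hM$. The contribution of $W$ is therefore at most $\dim S$ times the class number of $M$. By Lemma \ref{lem:lattices}(3), the lattice $4NM$ has level $(4N)^3$. Lemma \ref{lem:mass}(3) now gives the result.
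\end{proof}

\subsection{Proof of Theorems \ref{thm:C} and \ref{thm:D}}\label{subsec:final}
Both lower bounds follow from one statement.

\begin{thm}\label{thm:summand}
Let $L=L_1\perp L_2$, where $L_1$ has signature $(1,n_1)$ with $n_1\ge\max\{2,n/3\}$. Suppose that a rescaling of $L_1$ has level $N$, and that the arithmetic subgroup $\Gamma<\U(L)$ contains $\U(L_1)[N]$. Then
\[
\log\gen(\Gamma)\ge\frac{n_1^4}{2n^2}\log(n\sqrt D)-O(n^2\log2N+n\log D).
\]
\end{thm}

\begin{proof}
Let $R$ be the image of the restriction map $M_*(\Gamma)\to R(L_1,N)$. Put $Q=n\sqrt D$ and $A=(D(2N)^n)^C$, with $C\ge1$ so large that Proposition \ref{prop:small} gives
\begin{equation}\label{eq:low}
\dim R_j\le Q^{j^2/2}A^j\qquad(1\le j\le n_1-4).
\end{equation}
Note that $Q\le A$.

For an isotropic line $J\subset L_1\otimes\bQ$, passing from $L_1$ to $L$ adds the orthogonal summand $L_2$ to $\Lambda_J$. Definite lattices satisfy cancellation, since they decompose uniquely into indecomposable ones (the proof in \cite{Kne54} applies unchanged to Hermitian lattices). So lines of different types for $L_1$ have different types for $L$. By Propositions \ref{prop:vanishing} and \ref{prop:cusps},
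\begin{equation}\label{eq:high}
\dim R_{k_0}\ge\mu_{n_1-1}.
\end{equation}

Define $\vartheta>0$ by $\gen(\Gamma)=Q^{\vartheta^2/2}$, and put $\vartheta_0=n_1^2/n$. We claim that
\begin{equation}\label{eq:claim}
(\vartheta_0-\vartheta)\log Q\le O(\log A).
\end{equation}
This is clear if $\vartheta\ge n_1-4$, so assume the contrary. Let $a_j$ be the number of elements of weight $j$ in a minimal homogeneous generating set of $R$. Then
\[
a_j\le Q^{\vartheta j/2}A^j\qquad\text{for all }j\ge1.
\]
Indeed, for $j\le\vartheta$ this follows from \eqref{eq:low}, and for $j>\vartheta$ it follows from $a_j\le\gen(\Gamma)$. Summing over the $2^{k_0-1}$ ordered partitions of $k_0$, we obtain
\[
\dim R_{k_0}\le(2A)^{k_0}Q^{\vartheta k_0/2}.
\]
Since $k_0=n+O(1)$, comparison with \eqref{eq:high} and \eqref{eq:stirling} proves \eqref{eq:claim}. The theorem follows from \eqref{eq:claim} and the inequality $\vartheta^2\ge\vartheta_0^2-2\vartheta_0(\vartheta_0-\vartheta)$.
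\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The index of $\Gamma$ in $\U(L)$ is at most $N^{2(n+1)^2}$, and $\volHM(\U(L))$ differs from $\mu(L)$ by a bounded factor. So Lemma \ref{lem:mass} and \eqref{eq:stirling} give the estimate for the volume. The upper bound for $\gen(\Gamma)$ then follows from Proposition \ref{prop:volume}. The lower bound is Theorem \ref{thm:summand} with $L_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For bounded $n$ the error term absorbs the main term, so let $n$ be large. By maximality and Lemma \ref{lem:lattices}(1), we may assume that $\Gamma=\U(L)$ with $\varpi L_p^\vee\subset L_p$ for all $p$. Each $L_p$ has at most two Jordan components. One of them, say $\varpi^i$-modular, has rank at least $(n+1)/2$.

A $\varpi^i$-modular lattice of rank at least $3$ contains a primitive isotropic vector $u$, and a vector $u'$ with $\langle u,u'\rangle=\varpi^i$. These span a $\varpi^i$-modular orthogonal summand, whose ambient space is a hyperbolic plane. Let $j$ be the largest odd integer with $2j\le(n-3)/2$. By repeating this step, we find in every $L_p$ a modular orthogonal summand on a split space of dimension $2j$.

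Let $V_1$ be the diagonal Hermitian space $\langle1,-1,\dots,-1\rangle$ of dimension $2j$. Its determinant is $-1=(-1)^j$, so it is split at every prime. Hermitian spaces over $E$ are classified by signature and determinant. Hence $V\cong V_1\perp V_2$ for a negative definite space $V_2$.

By Witt's theorem, there is $g\in G(\bA_f)$ such that $gL$ splits along $V_1\perp V_2$, with first summand modular at every prime. We may take $g_p=1$ for almost all $p$. Multiplying by an element of $\U(V_2)(\bA_f)$, we arrange that $\det g=1$. By strong approximation, $gL$ is isometric to $L$.

Thus $L=L_1\perp L_2$, where $L_1$ is modular at every prime and has signature $(1,n_1)$ with $n_1=2j-1=n/2+O(1)$. A rescaling of $L_1$ has level $1$, and $\U(L_1)\subset\Gamma$. Theorem \ref{thm:summand} with $N=1$ completes the proof.
\end{proof}

\end{document}
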